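\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of $\sqrt{\log}$-superdiffusivity\\ in the curl of 2-d stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a Brownian particle advected by the curl of a regularised 2-d stochastic heat equation with dissipation $(-\Delta)^s$. For $s\ge1$, de Lima Feltes and Weber \cite{FW} proved that its mean square displacement grows like $t\sqrt{\log t}$, in the sense of Laplace transforms and up to powers of $\log\log t$. We give a short, self-contained proof of their theorem, which also removes the Laplace transform and the $\log\log$ factors. We build one explicit test function, with one term for each dyadic scale. It expresses the displacement, up to a diffusive error, as the difference of a forward and a backward martingale. The upper and the lower bound are then the two triangle inequalities.
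\end{abstract}

\section{Introduction and main result}\label{sec:intro}

Let $B$ be a standard Brownian motion in $\R^2$, and let $X=(X_1,X_2)$ solve
\begin{equation}\label{eq:SDE}
\mathrm{d}X(t)=\omega_t(X(t))\ud t+\sqrt2\ud B(t),\qquad X(0)=0 .
\end{equation}
The drift $\omega=(\omega^1,\omega^2)$ is independent of $B$ and is the stationary solution of
\begin{equation}\label{eq:SHE}
\mathrm{d}\omega_t=-(-\Delta)^s\omega_t\ud t+\sqrt2\,\nabla^\perp(-\Delta)^{\frac{s-1}{2}}\ud W_t,
\qquad \nabla^\perp:=(\partial_2,-\partial_1).
\end{equation}
The noise has covariance $\E[W_r(x)W_t(y)]=\min\{r,t\}V(x-y)$, where $V=U*U$ is smooth and $U$ is a radial, rapidly decaying mollifier of integral one. Equivalently, $\omega$ is the centred Gaussian field with
\begin{equation}\label{eq:cov}
\E[\omega^k_t(x)\omega^l_r(y)]=\int_{\R^2}e^{\iota p\cdot(x-y)-|p|^{2s}|t-r|}\,\frac{p^\perp_kp^\perp_l}{|p|^2}\,\mu(\mathrm{d}p),
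\qquad \mu(\mathrm{d}p):=\frac{\widehat V(p)}{(2\pi)^2}\ud p,
\end{equation}
where $\iota=\sqrt{-1}$ and $p^\perp=(p_2,-p_1)$. At each time it has the law of the curl of a mollified Gaussian Free Field (GFF). We use only that $\widehat V$ is radial, non-negative, bounded and continuous, that $\widehat V(0)=1$, and that $\mu$ has moments of all orders. Compact support of $\widehat V$ is not needed. The quantities of interest are
\[
D(t):=\frac{\E[|X(t)|^2]}{t},\qquad D_T(\lambda):=\int_0^\infty e^{-\lambda t}\,\E[|X(t)|^2]\ud t ,
\]
where $\E$ averages over both $B$ and $\omega$.

For a drift frozen in time, the law $D(t)\approx\sqrt{\log t}$ was predicted in \cite{FFQSS}. T\'oth and Valk\'o \cite{TV} proved superdiffusivity. Cannizzaro, Haunschmid-Sibitz and Toninelli \cite{CHT} obtained the predicted rate for $D_T$, up to $\log\log$ factors, by recursive resolvent estimates on Fock space in the manner of Yau \cite{Yau}. Chatzigeorgiou, Morfe, Otto and Wang \cite{CMOW} removed these factors and the Laplace transform by scale-by-scale homogenisation, and Morfe, Otto and Wagner \cite{MOW1,MOW2} streamlined that argument. Armstrong, Bou-Rabee and Kuusi \cite{ABK} proved a quenched invariance principle.

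The evolving drift \eqref{eq:SHE} was studied by de Lima Feltes and Weber \cite{FW}, who extended the recursion of \cite{CHT}. Their main theorem states that, for $s\ge1$ and $\varepsilon>0$,
\begin{equation}\label{eq:FW}
A_\varepsilon(\log|\log\lambda|)^{-1-\varepsilon}\le\lambda^2\frac{D_T(\lambda)}{\sqrt{|\log\lambda|}}\le B_\varepsilon(\log|\log\lambda|)^{1+\varepsilon}
\end{equation}
with positive constants $A_\varepsilon,B_\varepsilon$.\footnote{The range of $\lambda$ is written as $(0,1)$ in \cite{FW}. Since $\log|\log\lambda|$ vanishes at $\lambda=1/e$ and is negative beyond it, the statement has to be read on intervals $(0,\lambda_0]$ with $\lambda_0<1/e$.} We prove the following stronger statement.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on $V$, such that for every $s\ge1$ and $t>0$,
\begin{equation}\label{eq:main}
c\sqrt{\log(e+t)}\le D(t)\le C\sqrt{\log(e+t)} ,
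\end{equation}
and for every $\lambda>0$,
\begin{equation}\label{eq:laplace}
c\sqrt{\log(e+\lambda^{-1})}\le\lambda^2D_T(\lambda)\le C\sqrt{\log(e+\lambda^{-1})} .
\end{equation}
In particular, \eqref{eq:FW} holds on $(0,\lambda_0]$ for every $\lambda_0<1/e$ and every $\varepsilon>0$.
\end{theorem}

The proof has two steps. First, any approximate solution $(u,q)$ of $\omega\cdot\nabla u+\nabla\cdot q=0$, with $u-x_1$ and $q$ stationary, bounds the displacement from both sides (Proposition \ref{prop:criterion}). The function $u$ need not be close to a true harmonic coordinate. Second, we write down such a pair (Proposition \ref{prop:test}). We start from $x_1$ at the largest scale and add one correction for each dyadic shell of frequencies, moving towards finer scales. Each correction leaves an error which is an explicit divergence, and these errors are orthogonal.

Several ideas are borrowed. The forward-backward decomposition is due to Lyons and Zheng \cite{LZ}; see \cite{SVY} for its use in upper bounds for non-reversible processes. Proposition \ref{prop:criterion} is a finite-time relative of the variational bounds in \cite{FP,TV}. The recursion for the diffusivities $\nu_j$ below is the renormalisation flow of \cite{FFQSS}. The closest earlier work is \cite{CMOW,MOW1,MOW2}, from which we take the idea of an approximate corrector built from independent Fourier shells, with a martingale structure in the scale. Iterating two-scale expansions from coarse to fine scales is the order used by Armstrong and Vicol \cite{AV} for a deterministic flow.

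In \cite{CMOW,MOW1} the shells are added in the opposite order, from fine to coarse. There one constructs a flux corrector by a second recursion, propagates moment bounds for both correctors (including a fourth moment), and estimates a residual by a third recursion. That residual is small at small P\'eclet number, and further comparison arguments lead to general P\'eclet number and to the displacement. Here none of these steps is needed, and we use neither resolvents nor Fock space. The time dependence of the drift costs a single estimate, the second bound in \eqref{eq:product}. On the other hand, we do not identify the constant in front of $\sqrt{\log t}$, and we do not revisit the results of \cite{FW} for faster dynamics, such as $s<1$.

\subsection{Structure of the paper}
Section \ref{sec:setting} introduces a class of stationary fields and the time reversal of the particle. Section \ref{sec:martingales} derives the two-sided bound, and Section \ref{sec:iteration} constructs the test function. Section \ref{sec:proof} combines them to prove Theorem \ref{thm:main}. Appendix \ref{sec:appendix} proves an elementary lemma on products of Gaussian fields.

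\section{Setting and preliminaries}\label{sec:setting}

We write $\|\cdot\|$ for the norm of $L^2(\Pp)$, using the Euclidean norm on vectors and matrices. The constants $c,C>0$ depend only on $V$ and may change from line to line.

Let $\chi$ be the scalar stationary solution of $\mathrm{d}\chi=-(-\Delta)^s\chi\ud t+\sqrt2(-\Delta)^{s/2}\ud W$. A \emph{linear field} $\ell_\sigma$ is the image of $\chi$ under a measurable Fourier multiplier $\sigma$ with $\sigma(-p)=\overline{\sigma(p)}$ and $|\sigma(p)|$ bounded by a polynomial in $|p|$. Linear fields are centred and jointly Gaussian, with
\begin{equation}\label{eq:covlin}
\E[\ell_\sigma(t,x)\,\ell_{\sigma'}(r,y)]=\int_{\R^2}e^{\iota p\cdot(x-y)-|p|^{2s}|t-r|}\,\sigma(p)\overline{\sigma'(p)}\,\mu(\mathrm{d}p).
\end{equation}
In particular, multipliers with disjoint supports give independent fields. We realise the drift as $\omega=\nabla^\perp(-\Delta)^{-1/2}\chi$, so that its components are linear fields. Only countably many linear fields will occur. We let $\chi$ stand for the collection of all of them, so that shifts and time reversal act on them simultaneously.

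A \emph{polynomial field} is a polynomial $F_t(x)=P(\ell_1(t,x),\dots,\ell_n(t,x))$ in finitely many linear fields. Such a field is stationary in $(t,x)$ and has all moments, so we may omit $(t,x)$ in $\E[F]$ and $\|F\|$. Stationarity gives $\E[\partial_kF]=0$, which allows integration by parts under $\E$. Since $\mu$ has all moments, $F$ has a version which is continuous in $t$ and smooth in $x$, and its supremum over a unit space-time cube has all moments. By the Borel--Cantelli lemma, $\omega$ grows sublinearly in $x$, locally uniformly in $t$. Thus \eqref{eq:SDE}, which is an ODE for $X-\sqrt2B$, has a unique global solution for every starting point.

The next lemma is the standard consequence of $\nabla\cdot\omega=0$. Write $\tau_x\chi$ for the field $\chi$ shifted in space by $x$, at all times.

\begin{lemma}\label{lem:reversal}
Fix $t>0$. The pair $(\tau_{X(t)}\chi,B)$ has the same law as $(\chi,B)$. Moreover, for $r\in[0,t]$ set
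\[
\hat\chi_r:=\tau_{X(t)}\chi_{t-r},\qquad \hat B(r):=B(t-r)-B(t),\qquad \hat X(r):=X(t-r)-X(t).
\]
Then $(\hat\chi,\hat B)$ has the law of $(\chi,B)$ on $[0,t]$, and $\hat X$ solves \eqref{eq:SDE} with drift $-\hat\omega$ and noise $\hat B$.
\end{lemma}

\begin{proof}
Let $\Phi(x)$ be the position at time $t$ of the solution started from $x$. By Liouville's theorem, $\Phi$ is an area-preserving bijection of $\R^2$. Replacing $\chi$ by $\tau_x\chi$ preserves the law of $(\chi,B)$ and turns $X(t)$ into $\Phi(x)-x$. Hence, for a bounded measurable $H$ and a probability density $\rho$ on $\R^2$,
\begin{align*}
\E[H(\tau_{X(t)}\chi,B)]
&=\int\E\big[H(\tau_{X(t)}\chi,B)\,\rho(x+X(t))\big]\ud x
=\int\E\big[H(\tau_{\Phi(x)}\chi,B)\,\rho(\Phi(x))\big]\ud x\\
&=\int\E[H(\tau_y\chi,B)]\,\rho(y)\ud y=\E[H(\chi,B)].
\end{align*}
This proves the first claim. The law of $(\hat\chi,\hat B)$ follows, because \eqref{eq:covlin} is even in $t-r$ and $\hat B$ is a Brownian motion. The equation for $\hat X$ is \eqref{eq:SDE} integrated over $[t-r,t]$.
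\end{proof}

In particular, for a polynomial field $F$, the variable $F_r(X(r))$ has the law of $F_0(0)$ and is independent of the whole path $B$. Taking $F=\omega$ shows that $B(t)$ and $\int_0^t\omega_r(X(r))\ud r$ are uncorrelated. This recovers the known identity (see \cite[Section 2]{FW})
\begin{equation}\label{eq:yaglom}
\E[|X(t)|^2]=4t+\Big\|\int_0^t\omega_r(X(r))\ud r\Big\|^2,
\qquad\text{so that}\qquad 4\le D(t)\le4+t\|\omega\|^2 .
\end{equation}

Finally, we record It\^o's formula along the trajectory. Each linear field solves $\mathrm{d}\ell=-(-\Delta)^s\ell\ud t+\mathrm{d}\beta$, where $\beta$ is a Wiener process in $t$, smooth in $x$ and independent of $B$. So, at fixed $x$, a polynomial field $F$ is a semimartingale with drift $\cL_0F\ud t$ and quadratic variation $2\Gamma(F)\ud t$, for certain polynomial fields $\cL_0F$ and $\Gamma(F)$. We will only need the number
\begin{equation}\label{eq:dirichlet}
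\cE(F):=\E[\Gamma(F)]=\lim_{r\downarrow0}\frac{\|F_r(0)-F_0(0)\|^2}{2r}.
\end{equation}
The It\^o--Wentzell formula \cite[Theorem 3.3.1]{Kunita} allows us to substitute $x=X(r)$ in this semimartingale. Its cross-variation term vanishes by the independence of $\beta$ and $B$, and it reads
\begin{equation}\label{eq:ito}
\mathrm{d}\big[F_r(X(r))\big]=(\cL_0F+\Delta F+\omega\cdot\nabla F)_r(X(r))\ud r+\sqrt2\,\nabla F_r(X(r))\cdot\mathrm{d}B(r)+\mathrm{d}M^F_r .
\end{equation}
Here $M^F$ is a continuous martingale starting at $0$, with $[M^F,B]=0$ and $\mathrm{d}[M^F]_r=2\Gamma(F)_r(X(r))\ud r$. By Lemma \ref{lem:reversal}, $\|M^F_t\|^2=2t\,\cE(F)$.

\section{Forward and backward martingales}\label{sec:martingales}

\begin{proposition}\label{prop:criterion}
Let $f,h$ be scalar polynomial fields, let $q$ be a vector of polynomial fields, and put $u:=x_1+f$. Assume that
\begin{equation}\label{eq:flux}
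\omega\cdot\nabla u+\nabla\cdot q=h ,
\end{equation}
and set $\nu:=\E[\nabla u\cdot q]$ and $\Lambda:=\|\nabla u\|^2+\|q\|^2+\cE(f)$. Then, for every $t>0$,
\[
\nu\sqrt{\frac{2t}{\Lambda}}-2\|f\|-t\|h\|\le\|X_1(t)\|\le\sqrt{2t\Lambda}+2\|f\|+t\|h\| .
\]
\end{proposition}

\begin{proof}
Fix $t$. We abbreviate $\int_0^tF_r(X(r))\ud r$ by $\int F$. For a vector $G$ of polynomial fields, define
\[
\cI(G):=\int_0^tG_r(X(r))\cdot\mathrm{d}B(r),\qquad
\hat\cI(G):=\int_0^tG_{t-r}(X(t-r))\cdot\mathrm{d}\hat B(r).
\]
Since $G_{t-r}(X(t-r))=\hat G_r(\hat X(r))$, the second expression is an It\^o integral in the filtration of $(\hat\chi,\hat B)$. In the original time direction, $\cI(G)$ is the limit of Riemann sums against $B$ taken at left endpoints, and $-\hat\cI(G)$ is the limit of those taken at right endpoints. The two limits differ by the covariation, which we read off from \eqref{eq:ito}:
\begin{equation}\label{eq:div}
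\cI(G)+\hat\cI(G)=-\sum_{k=1}^2\big[G^k(X),B_k\big]_t=-\sqrt2\int\nabla\cdot G .
\end{equation}

Let $Y:=X_1(t)+f_t(X(t))-f_0(0)$ be the increment of $u$ along the path. The increment along the reversed path is $-Y$. By Lemma \ref{lem:reversal}, formula \eqref{eq:ito} also applies to the reversed path, with the opposite sign of the drift. Thus
\begin{align*}
Y&=\int(\cL_0f+\Delta u+\omega\cdot\nabla u)+\sqrt2\,\cI(\nabla u)+M^f_t,\\
-Y&=\int(\cL_0f+\Delta u-\omega\cdot\nabla u)+\sqrt2\,\hat\cI(\nabla u)+\hat M^f_t .
\end{align*}
Take half the difference, substitute $\omega\cdot\nabla u=h-\nabla\cdot q$, and apply \eqref{eq:div} to $q$. This gives
\[
Y=\int h+Z_+-Z_-,\qquad
Z_+:=\frac{\cI(\nabla u+q)}{\sqrt2}+\frac{M^f_t}{2},\qquad
Z_-:=\frac{\hat\cI(\nabla u-q)}{\sqrt2}+\frac{\hat M^f_t}{2}.
\]
Consequently,
\begin{equation}\label{eq:remainder}
\|X_1(t)-(Z_+-Z_-)\|\le2\|f\|+t\|h\| .
\end{equation}
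It\^o's isometry, applied in each time direction, yields $\|Z_\pm\|^2=\frac t2\big(\|\nabla u\pm q\|^2+\cE(f)\big)$. Therefore
\[
\|Z_+\|^2+\|Z_-\|^2=t\Lambda,\qquad\|Z_+\|^2-\|Z_-\|^2=2t\nu .
\]
The two triangle inequalities now give
\[
\|Z_+-Z_-\|\le\|Z_+\|+\|Z_-\|\le\sqrt{2t\Lambda},\qquad
\|Z_+-Z_-\|\ge\frac{\big|\|Z_+\|^2-\|Z_-\|^2\big|}{\|Z_+\|+\|Z_-\|}\ge\frac{2t\nu}{\sqrt{2t\Lambda}} .
\]
Together with \eqref{eq:remainder}, this is the claim.
\end{proof}

\section{Iterative construction of the test function}\label{sec:iteration}

Divide frequency space into the shells
\[
S_0:=\{|p|>1\},\qquad S_j:=\{2^{-j}<|p|\le2^{1-j}\},\quad j\ge1 .
\]
Let $b_j$ be the part of $\omega$ with frequencies in $S_j$, let $b_{>j}$ be the part with frequencies $|p|\le2^{-j}$, and put $b_{\ge j}:=b_j+b_{>j}$. All these fields are divergence-free. Let $\cG_j$ be the $\sigma$-algebra generated, at all times, by the linear fields with frequencies $|p|\le2^{-j}$. For $j\ge1$, define
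\[
\zeta_j:=(-\Delta)^{-1}b_j,\qquad\kappa_j:=\frac12\int_{S_j}\frac{\mu(\mathrm{d}p)}{|p|^2}.
\]
The pair $(b_j,\zeta_j)$ is centred, $\cG_{j-1}$-measurable and independent of $\cG_j$, and $\nabla\cdot\zeta_j=0$. Since $\mu$ is radial, \eqref{eq:cov} gives
\begin{equation}\label{eq:shell}
\E[b_j^k\zeta_j^l]=\E[\nabla\zeta_j^k\cdot\nabla\zeta_j^l]=\kappa_j\delta_{kl},\qquad\E[\zeta_j^k\nabla\zeta_j^l]=0 .
\end{equation}
Since $\widehat V$ is bounded,
\begin{equation}\label{eq:sizes}
\|b_j\|+\|b_{>j}\|\le C2^{-j},\qquad\|\zeta_j\|\le C2^j .
\end{equation}
The diffusivity produced by the first $j$ shells is modelled by
\begin{equation}\label{eq:nu}
\nu_0:=1,\qquad\nu_j:=\nu_{j-1}+\frac{\kappa_j}{\nu_{j-1}} .
\end{equation}
This sequence is non-decreasing, and $2\kappa_j\le\nu_j^2-\nu_{j-1}^2\le2\kappa_j+\kappa_j^2$. As $\kappa_j\to(\log2)/(4\pi)$, it follows that
\begin{equation}\label{eq:nugrowth}
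c\sqrt{1+j}\le\nu_j\le C\sqrt{1+j} .
\end{equation}

\begin{proposition}\label{prop:test}
Let $s\ge1$ and $N\ge1$. There are polynomial fields $f$ and $q$ such that $u=x_1+f$ satisfies
\[
\omega\cdot\nabla u+\nabla\cdot q=b^1_{>N},\qquad
\E[\nabla u\cdot q]=\nu_N,\qquad
\|\nabla u\|^2+\|q\|^2+\cE(f)\le C\nu_N,\qquad
\|f\|\le C2^N .
\]
\end{proposition}

The function $u$ is defined by descending recursion over $j=N,\dots,1$:
\begin{equation}\label{eq:recursion}
u_N:=x_1,\qquad f_j:=\frac{\zeta_j\cdot\nabla u_j}{\nu_{j-1}},\qquad u_{j-1}:=u_j+f_j .
\end{equation}
We set $u:=u_0$ and $f:=f_1+\dots+f_N$. One should think of $u_j$ as almost harmonic for $\nu_j\Delta+b_{>j}\cdot\nabla$, and of $f_j$ as its first-order response to the shell $S_j$.

By induction, $u_j$ is $\cG_j$-measurable, and $f_j$ is $\cG_{j-1}$-measurable with $\E[f_j\,|\,\cG_j]=0$. The same holds for all derivatives and at all space-time points. Hence the $f_j$ are mutually orthogonal for $\|\cdot\|$, for $\|\nabla^2\cdot\|$ and for $\cE$. Also $\E[\nabla u_j]=e_1$, and $\nabla f_j$ is orthogonal to $\nabla u_j$.

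Each shell enters any monomial of $f_j$ at most once. More precisely, for $1\le j\le N$ let $\cP_j$ be the linear span of the products $\prod_{i\in J}\ell_i$, where $J\subset\{j,\dots,N\}$ and $\ell_i$ is a linear field with frequencies in $S_i$. This space is stable under spatial derivatives, so $f_j\in\cP_j$ by induction. We use the following bounds, proved in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:product}
If $s\ge1$ and $F\in\cP_j$, then
\begin{equation}\label{eq:product}
\|\nabla F\|\le C2^{-j}\|F\|,\qquad\cE(F)\le C4^{-j}\|F\|^2,\qquad\|F\,b_{\ge j}\|\le C2^{-j}\|F\| .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:test}]
\emph{Step 1: bounds on $u$.} Put $m_j:=\|\nabla u_j\|^2$. By orthogonality, $m_{j-1}=m_j+\|\nabla f_j\|^2$, so $m_j$ is non-increasing in $j$. Let $1\le j\le N$. By independence, \eqref{eq:sizes} and \eqref{eq:nugrowth},
\begin{equation}\label{eq:fj}
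\|f_j\|^2\le C4^j\,\frac{m_j}{\nu_j^2} .
\end{equation}
Applying the first bound of \eqref{eq:product} twice, and using that $m_i/\nu_i^2$ is non-increasing in $i$, we get
\begin{equation}\label{eq:hessian}
\|\nabla^2u_j\|^2=\sum_{i=j+1}^N\|\nabla^2f_i\|^2\le C\sum_{i=j+1}^N4^{-i}\,\frac{m_i}{\nu_i^2}\le C4^{-j}\,\frac{m_j}{\nu_j^2} .
\end{equation}
Next, $\nu_{j-1}\partial_kf_j=\partial_k\zeta_j\cdot\nabla u_j+\zeta_j\cdot\nabla\partial_ku_j$. By independence and \eqref{eq:shell}, the two terms are orthogonal, and the squared norm of the first, summed over $k$, equals $\kappa_jm_j$. Thus
\[
\|\nabla f_j\|^2\le\frac{\kappa_jm_j+\|\zeta_j\|^2\|\nabla^2u_j\|^2}{\nu_{j-1}^2}
\le\Big(\frac{\kappa_j}{\nu_{j-1}^2}+\frac{C}{\nu_j^4}\Big)m_j .
\]
Since $1+\kappa_j/\nu_{j-1}^2=\nu_j/\nu_{j-1}$, this shows that $\nu_{j-1}m_{j-1}\le(1+C\nu_j^{-4})\,\nu_jm_j$. By \eqref{eq:nugrowth}, both $\sum_j\nu_j^{-4}$ and $\sum_j\nu_j^{-3}$ converge. As $m_N=1$, we conclude that
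\begin{equation}\label{eq:energy}
m_j\le C\,\frac{\nu_N}{\nu_j}\quad(0\le j\le N),\qquad\text{and hence}\qquad\sum_{j=1}^N\frac{m_j}{\nu_j^2}\le C\nu_N .
\end{equation}
In particular $\|\nabla u\|^2=m_0\le C\nu_N$. By \eqref{eq:product}, \eqref{eq:fj} and \eqref{eq:energy},
\[
\cE(f)=\sum_{j=1}^N\cE(f_j)\le C\sum_{j=1}^N\frac{m_j}{\nu_j^2}\le C\nu_N,\qquad
\|f\|^2\le C\sum_{j=1}^N4^j\,\frac{\nu_N}{\nu_j}\le C4^N ,
\]
where the last inequality uses $\nu_N/\nu_j\le C\sqrt{1+N-j}$.

\medskip
\emph{Step 2: the equation.} Let $R_j:=\nu_j\Delta u_j+b_{>j}\cdot\nabla u_j$, so that $R_N=b^1_{>N}$. For $1\le j\le N$,
\[
R_{j-1}-R_j=\big[\nu_{j-1}\Delta f_j+b_j\cdot\nabla u_j\big]+\big[b_{\ge j}\cdot\nabla f_j-(\nu_j-\nu_{j-1})\Delta u_j\big].
\]
Since $\Delta\zeta_j=-b_j$, the first bracket equals $2\sum_{k,l}\partial_k\zeta_j^l\,\partial_k\partial_lu_j+\zeta_j\cdot\nabla\Delta u_j$. Because $\zeta_j$ and $b_{\ge j}$ are divergence-free, both brackets are divergences. Namely, $R_{j-1}-R_j=\nabla\cdot g_j$ with
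\begin{equation}\label{eq:gj}
g_j:=\big[2(\nabla^2u_j)\zeta_j-(\Delta u_j)\zeta_j\big]+\big[f_j\,b_{\ge j}-(\nu_j-\nu_{j-1})\nabla u_j\big].
\end{equation}
It remains to include the shell $S_0$. Let $\psi$ be the linear field with multiplier $|p|^{-1}\mathbf 1_{S_0}(p)$. Then $b_0=\nabla^\perp\psi$, and so $b_0\cdot\nabla u=\nabla\cdot g_0$ with $g_0:=-\psi\nabla^\perp u$. Summing over $j$, we obtain
\[
\Delta u+\omega\cdot\nabla u=R_0+b_0\cdot\nabla u=b^1_{>N}+\nabla\cdot\sum_{j=0}^Ng_j .
\]
This is the required equation, with $q:=\nabla u-\sum_{j=0}^Ng_j$.

\medskip
\emph{Step 3: the bound on $q$.} Let $1\le j\le N$. By \eqref{eq:shell} and \eqref{eq:nu},
\begin{equation}\label{eq:cancel}
\E[f_j\,b_{\ge j}\,|\,\cG_j]=\E[f_j\,b_j\,|\,\cG_j]=\frac{\kappa_j}{\nu_{j-1}}\nabla u_j=(\nu_j-\nu_{j-1})\nabla u_j .
\end{equation}
This identity is the reason for the choice \eqref{eq:nu}. It shows that the second bracket in \eqref{eq:gj} has conditional mean zero given $\cG_j$. So does the first, which is linear in $\zeta_j$. Since $g_j$ is $\cG_{j-1}$-measurable, the fields $g_1,\dots,g_N$ are centred and orthogonal. Conditional centring does not increase the $L^2$ norm, so \eqref{eq:sizes}, \eqref{eq:product}, \eqref{eq:fj} and \eqref{eq:hessian} give
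\[
\|g_j\|^2\le C\|\zeta_j\|^2\|\nabla^2u_j\|^2+C\|f_j\,b_{\ge j}\|^2\le C\,\frac{m_j}{\nu_j^2} .
\]
By \eqref{eq:energy}, $\|g_1+\dots+g_N\|^2\le C\nu_N$. Finally, $\psi$ is centred and independent of $u$, so $\E[g_0]=0$ and $\|g_0\|^2=\|\psi\|^2m_0\le C\nu_N$. We conclude that $\|q\|^2\le C\nu_N$ and $\E[q]=e_1$.

\medskip
\emph{Step 4: the pairing.} Integrating by parts and using the equation from Step 2,
\[
\E[\nabla u\cdot q]=1-\E[f\,\nabla\cdot q]=1+\E\big[f\,(\omega^1-b^1_{>N})\big]+\E[f\,\omega\cdot\nabla f].
\]
The last term is $\frac12\E[\nabla\cdot(f^2\omega)]=0$. In the middle term, $\omega-b_{>N}=b_0+\dots+b_N$. For $i\ne j$ we have $\E[f_jb_i^1]=0$, because $\zeta_j$ is centred and independent of $(\nabla u_j,b_i)$. For $i=j$, identity \eqref{eq:cancel} and $\E[\nabla u_j]=e_1$ give $\E[f_jb_j^1]=\nu_j-\nu_{j-1}$. The sum telescopes, and $\E[\nabla u\cdot q]=\nu_N$.
\end{proof}

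\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t\ge4$, and choose $N$ with $4^N\le t<4^{N+1}$. Apply Proposition \ref{prop:criterion} to the fields of Proposition \ref{prop:test}, with $h=b^1_{>N}$. Then $\nu=\nu_N$ and $\Lambda\le C\nu_N$, while
\[
2\|f\|+t\|h\|\le C(2^N+t2^{-N})\le C\sqrt t .
\]
It follows that
\[
c\sqrt{\nu_N}-C\le\frac{\|X_1(t)\|}{\sqrt t}\le C\sqrt{\nu_N} .
\]
By rotation invariance, $D(t)=2\|X_1(t)\|^2/t$. By \eqref{eq:nugrowth}, $\nu_N$ is comparable to $\sqrt{\log t}$. This proves \eqref{eq:main} for $t\ge t_0$, where $t_0$ depends only on $V$. For $t\le t_0$, it follows from \eqref{eq:yaglom}.

For the Laplace transform, a change of variables gives
\[
\lambda^2D_T(\lambda)=\int_0^\infty re^{-r}D(r/\lambda)\ud r .
\]
Restricting the integral to $r\ge1$ gives the lower bound in \eqref{eq:laplace}. The upper bound follows from $\log(e+r/\lambda)\le(1+r)\log(e+\lambda^{-1})$. Finally, on $(0,\lambda_0]$ with $\lambda_0<1/e$, the function $\log(e+\lambda^{-1})$ is comparable to $|\log\lambda|$, and $\log|\log\lambda|$ is bounded below by a positive constant. Hence \eqref{eq:laplace} implies \eqref{eq:FW}.
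\end{proof}

\begin{remark}
The assumption $s\ge1$ enters only through the inequality $|p|^{2s}\le|p|^2$ for $|p|\le1$, in the proof of Lemma \ref{lem:product}. The argument also applies to the frozen drift $\omega_t\equiv\omega_0$, for which $\cL_0$, $M^F$ and $\cE$ vanish. It therefore reproves the order of growth found in \cite{CHT,CMOW}.
\end{remark}

\appendix

\section{A technical lemma}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:product}]
Write $F=\sum_J\sum_\alpha\prod_{i\in J}\ell_{\sigma_{J,\alpha,i}}$, where the sums are finite, $J\subset\{j,\dots,N\}$, and $\sigma_{J,\alpha,i}$ is supported in $S_i$. The term $J=\emptyset$ is an arbitrary constant. Different shells are independent and centred, so terms with different $J$ are uncorrelated. By \eqref{eq:covlin},
\[
\E[F_t(x)F_0(0)]=\sum_J\int\exp\Big(\iota x\cdot\sum_{i\in J}p_i-|t|\sum_{i\in J}|p_i|^{2s}\Big)
\Big|\sum_\alpha\prod_{i\in J}\sigma_{J,\alpha,i}(p_i)\Big|^2\prod_{i\in J}\mu(\mathrm{d}p_i).
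\]
Replacing the exponential by $1$ gives $\|F\|^2$. Replacing it by $|\sum_ip_i|^2$ gives $\|\nabla F\|^2$. By \eqref{eq:dirichlet}, replacing it by $\sum_i|p_i|^{2s}$ gives $\cE(F)$. On the support of the integrand, $|p_i|\le2^{1-i}\le1$, so
\[
\Big|\sum_{i\in J}p_i\Big|\le2^{2-j},\qquad\sum_{i\in J}|p_i|^{2s}\le\sum_{i\in J}|p_i|^2\le4^{2-j} .
\]
This proves the first two bounds.

For the third, fix $i\in\{j,\dots,N\}$ and condition on all shells other than $S_i$. Then $F$ is affine in the remaining Gaussian variables, so it is conditionally Gaussian, and the law of $b_i$ is unchanged. Every real Gaussian variable $\xi$, centred or not, satisfies $\E[\xi^4]\le3\,\E[\xi^2]^2$. The conditional Cauchy--Schwarz inequality, applied to each component of $b_i$, therefore gives $\|Fb_i\|^2\le3\|F\|^2\|b_i\|^2$. Moreover, $b_{>N}$ is independent of $F$. Hence, by \eqref{eq:sizes},
\[
\|F\,b_{\ge j}\|\le\|F\|\Big(\sqrt3\sum_{i=j}^N\|b_i\|+\|b_{>N}\|\Big)\le C2^{-j}\|F\| .\qedhere
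\]
\end{proof}

\end{document}
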